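\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\title{The self-organized critical state of frozen Erd\H{o}s--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Erd\H{o}s--R\'enyi process in which a component stops growing as soon as it acquires a prescribed increasing property, such as a large size, a cycle or non-planarity. For every rule acting at the critical scale, we prove that the unfrozen graph lies in the critical window at any given supercritical time. Its position $\lambda$ in the window has limiting density proportional to $Q(\lambda)Q(-\lambda)$, where $Q(\lambda)$ is the normalized probability that the classical graph at position $\lambda$ has no component with the property. We deduce the stationary scaling limit of the large components in Aldous' threshold model, for thresholds of order $n^{2/3}$. When freezing is triggered by cycles, we also obtain the final number of components and a limit law for the total gelation time.
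\end{abstract}

\section{Introduction}

This article deals with random graph processes in which the growth of large components is blocked. Edges arrive as in the Erd\H{o}s--R\'enyi process, but a component which acquires a given property is frozen and receives no further edge. Freezing removes the components that would have formed the giant, and the rest of the graph is expected to settle at the critical point. This is one of the simplest instances of self-organized criticality. A law of large numbers only shows that the mean degree of the unfrozen graph tends to $1$. It does not say whether this graph lies in the critical window, where the components follow the multiplicative coalescent \cite{Al97}, nor what its stationary state is. We answer both questions for every rule that acts at this scale.

Three mechanisms have received most attention. Aldous \cite[Section 5.5]{Al00} proposed to freeze a component when its size reaches a threshold $\omega_n$. The fluid limit is due to Fournier and Lauren\c cot \cite{FL}, and Merle and Normand \cite{MN} obtained finer results when $\omega_n\gg n^{2/3}\log^\gamma n$ with $\gamma>1/3$. Martin and R\'ath \cite{MR} pointed out that the scaling limit of the large components was unknown. In R\'ath's model \cite{Ra}, components are frozen by random lightning. For that model R\'ath, Sz\H{o}ke and Yeo \cite{RSY} recently proved Ornstein--Uhlenbeck fluctuations, in a regime where the graph stays below the critical window.

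The third mechanism, due to Contat and Curien \cite{CC}, freezes components when they acquire a cycle. A parameter $p$ measures how much frozen components still grow, and $p=0$ means a complete stop. For $p=0$, Viau \cite{Vi} started from the scaling limit of the first critical window and proved that its forest part converges to a stationary law. That result is our starting point. It lets $n\to\infty$ first, so it does not reach macroscopic times. Haas and Viau \cite{HV} treated the supercritical phase for $p>0$ and left the case $p=0$ open. For that case Krapivsky \cite{Kr} predicts that the number of unicycles and the total gelation time obey power laws.

Let us define the general model. In the multigraph process $(G(N,s))_{s\ge0}$ on $\{1,\dots,N\}$, each pair of vertices receives edges at rate $1$ and each vertex receives loops at rate $1/2$. The critical time is $s=1/N$, and the position in the critical window is
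\[
\lambda(N,s):=s^{2/3}(N-1/s).
\]
A \emph{rule} is a class $\cA$ of finite connected multigraphs, called \emph{allowed}, which contains the isolated vertex and is stable under isomorphisms and under taking connected subgraphs. The other connected multigraphs are \emph{forbidden}. The frozen process starts from $n$ isolated \emph{active} vertices and examines the edges of $G(n,\cdot)$ as they arrive:
\begin{itemize}
\item an edge is kept if both its endpoints are active, and discarded otherwise;
\item if a kept edge creates a forbidden component, the vertices of this component are frozen, that is, cease to be active.
\end{itemize}
Let $V_n(s)$ be the number of active vertices and $\Lambda_n(s):=\lambda(V_n(s),s)$. This is the analogue of the window process of \cite{RSY}.

Our hypotheses only involve the classical critical graph $G(\lfloor1/s\rfloor,s)$. We say that a rule is \emph{$\delta$-critical at time $s$} if, in this graph,
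\begin{itemize}
\item[(H1)] the expected number of forbidden tree components is at most $1/\delta$;
\item[(H2)] with probability at least $\delta$, some forbidden component has at least $\delta s^{-2/3}$ vertices.
\end{itemize}
We fix $\delta>0$, and consider rules $\cA_n$ and times $t_n$ such that
\begin{equation}\label{A}
t_n\to0,\qquad n^{1/3}(nt_n-1)\to\infty,\qquad \cA_n\text{ is $\delta$-critical at every }s\in[1/n,t_n].
\end{equation}
The second condition says that the first critical window is over. The main case is $t_n=t/n$ with $t>1$. Set
\[
q(N,s):=\PP\big(G(N,s)\text{ has no forbidden component}\big),\qquad
Q_n(\lambda):=\frac{q(\lfloor t_n^{-1}+\lambda t_n^{-2/3}\rfloor,t_n)}{q(\lfloor t_n^{-1}\rfloor,t_n)}.
\]
Our two main results follow. Both also hold along subsequences.

\begin{theorem}\label{T1}
Assume \eqref{A}. The sequence $\Lambda_n(t_n)$ is tight, and every subsequence of $(Q_n)$ has a further subsequence which converges pointwise. If $Q_n\to Q$, then $Q$ is continuous and positive, $Q(\lambda)Q(-\lambda)$ is integrable, and
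\[
\Lambda_n(t_n)\xrightarrow[n\to\infty]{(d)}\pi(d\lambda):=\frac{Q(\lambda)Q(-\lambda)\,d\lambda}{\int_\RR Q(x)Q(-x)\,dx}.
\]
\end{theorem}

The stationary law is thus symmetric about the critical point whatever the rule, although $\Lambda_n$ rises continuously and falls by jumps. The theorem covers size thresholds of order $n^{2/3}$, and freezing at the first cycle, at a given surplus, at the first odd cycle or at the loss of planarity (Section~\ref{S5}).

To describe the dynamics, let $f_k(s)\,ds$ be the probability that the first forbidden component of $G(k,\cdot)$ appears during $ds$ and contains all $k$ vertices. Define
\[
w(k,s):=\frac{e^{sk^2/2}}{(es)^k\,k!},\qquad \beta_k(s):=w(k,s)f_k(s),\qquad
\kappa_s:=s^{4/3}\sum_{k\ge1}\beta_k(s)\,\boldsymbol\delta_{ks^{2/3}},
\]
where $\boldsymbol\delta_y$ is the Dirac mass at $y$. Put $Z_n(u):=\Lambda_n(t_n+ut_n^{4/3})$.

\begin{theorem}\label{T2}
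Assume \eqref{A}. The measures $\kappa_{t_n}$ are relatively compact for vague convergence on $[0,\infty)$. Suppose that $Q_n\to Q$ and $\kappa_{t_n}\to\kappa$. Then $(Z_n(u))_{u\in\RR}$ converges in distribution, for the Skorokhod topology, to a stationary ergodic Markov process $Z$ with marginal law $\pi$. This process increases at unit speed and jumps from $\lambda$ to $\lambda-y$ at rate
\[
\frac{h(\lambda-y)}{h(\lambda)}\,\kappa(dy),\qquad\text{where } h(\lambda):=e^{\lambda^3/6}Q(\lambda).
\]
The right-continuous version of $(-Z(-u))_{u\in\RR}$ has the same law as $Z$.
\end{theorem}

Our first application is the scaling limit of the threshold model. Let $\cM(\lambda)=(\cM_1(\lambda)\ge\cM_2(\lambda)\ge\dots)$ be the standard multiplicative coalescent.

\begin{corollary}\label{C1}
Freeze components when their size reaches $\omega_n\sim cn^{2/3}$, with $c>0$. Fix $t>1$, and set $t_n=t/n$ and $b=ct^{2/3}$. Let $X_n(u)$ be the decreasing sequence of sizes of the active components at time $t_n+ut_n^{4/3}$, multiplied by $t_n^{2/3}$. Then $X_n$ converges in distribution in $D(\RR,\ell^2_\downarrow)$ to a stationary process $X$. It evolves as a multiplicative coalescent in which a block is removed as soon as its mass is at least $b$, and
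\[
\PP(X(0)\in\cdot)\ \propto\ \int_\RR\PP\big(\cM(\lambda)\in\cdot\,,\ \cM_1(\lambda)<b\big)\,\PP\big(\cM_1(-\lambda)<b\big)\,d\lambda .
\]
\end{corollary}

When the allowed graphs are the trees, we recover the model of \cite{CC,Vi} with $p=0$. Our theorems then apply for as long as the number of active vertices is large, and this gives access to the end of the process.

\begin{corollary}\label{C2}
In the frozen Erd\H{o}s--R\'enyi graph with $p=0$, let $U_n$ be the final number of unicycles and $A_n$ the number of edges examined until all vertices are frozen. Then
\[
\frac{U_n}{n^{1/3}}\xrightarrow[n\to\infty]{(\PP)}\Big(\frac32\Big)^{2/3}\frac{\Gamma(1/3)}{\Gamma(2/3)}\approx2.592,
\]
and $A_n/n^2$ converges in distribution to a random variable with a density on $(0,\infty)$.
\end{corollary}

Thresholds of an order other than $n^{2/3}$, and the lightning model, fall outside our hypotheses.

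Section~\ref{S2} gives an exact formula for the law of $V_n$ and studies its ingredients. Section~\ref{S3} proves tightness. This is the delicate step, since a macroscopic time interval contains of order $n^{1/3}$ critical windows and the process is not monotone. Section~\ref{S4} identifies the limit through a reflection symmetry of the formula and proves both theorems. Section~\ref{S5} contains the applications.

\section{Preliminaries}\label{S2}

We often drop the index $n$. We write $y_k=ks^{2/3}$ and $\bar q(s)=q(\lfloor1/s\rfloor,s)$. In all estimates $s$ is small enough. The constants $C,c>0$ depend on $\delta$ and on their subscripts, but not otherwise on the rule.

\subsection{Background on $V$}

Let $g(x)=xe^{1-x}\le1$. For $k\le N$ we have $\binom Nke^{-sk(N-k)}=w(k,s)R(N,k,s)$, where
\begin{equation}\label{R}
R(N,k,s):=\frac{w(N-k,s)}{w(N,s)}=e^{ks/2}\prod_{j=N-k+1}^Ng(js).
\end{equation}
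We set $R=0$ for $k>N$, and $\rho(N,k,s):=\beta_k(s)R(N,k,s)$. With $\lambda=\lambda(N,s)$, Stirling's formula gives
\begin{equation}\label{stirling}
w(N,s)=(1+o(1))\sqrt{\frac s{2\pi}}\exp\Big(\frac1{2s}+\frac{\lambda^3}6\Big)
\end{equation}
as $s\to0$, uniformly for $|\lambda|\le2\log(1/s)$.

The first assertion below is due to \cite{MN} for thresholds, and is the free forest property of \cite{CC} for cycles.

\begin{proposition}\label{markov}
Given $(V(r))_{r\le s}$, the active graph at time $s$ is distributed as $G(V(s),s)$ conditioned to have no forbidden component. The same holds at each freezing time. The process $V$ is Markov. Given $V(s_0)=N_0$, the probability that its jumps in $(s_0,s]$ occur at $s_1<\dots<s_j$ and have sizes $k_1,\dots,k_j$ is
\begin{equation}\label{path}
\frac{q(N_j,s)}{q(N_0,s_0)}\prod_{i=1}^j\rho(N_{i-1},k_i,s_i)\,ds_i,\qquad N_i=N_{i-1}-k_i .
\end{equation}
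\end{proposition}

\begin{proof}
Fix disjoint vertex sets $\cC_1,\dots,\cC_j$, and let $S_i$ be the complement of $\cC_1\cup\dots\cup\cC_i$. These sets are the components frozen up to time $s$, at times $s_1<\dots<s_j$, if and only if the following hold in $G(n,\cdot)$:
\begin{itemize}
\item for each $i$, the first forbidden component of the process induced on $\cC_i$ appears at time $s_i$ and spans $\cC_i$;
\item for each $i$, no edge between $\cC_i$ and $S_i$ arrives before $s_i$;
\item the graph induced on $S_j$ at time $s$ has no forbidden component.
\end{itemize}
These conditions concern disjoint sets of pairs, and the active graph is then the graph induced on $S_j$. This proves the first assertion, and the second one by taking $s=s_j$. Summing over the sets gives \eqref{path} for $s_0=0$. The Markov property and the general case follow from the product form.
\end{proof}

The function $q$ is non-increasing in both variables. The law of the first jump gives $-\partial_sq(N,s)=\sum_k\rho(N,k,s)q(N-k,s)$. Since edges arrive at total rate $N^2/2$, it follows that
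\begin{equation}\label{total}
\sum_k\rho(N,k,s)\le-\partial_s\log q(N,s)\le N^2/2 .
\end{equation}
Decomposing \eqref{path} at the last jump shows that $W(N,s):=\PP(V(s)=N)/q(N,s)$ satisfies
\begin{equation}\label{forward}
\partial_sW(N,s)=\sum_{k\ge1}W(N+k,s)\,\rho(N+k,k,s).
\end{equation}

\begin{lemma}\label{dom}
Let $s<s'$. Given the past of $V$ and $V(s)=N$, the process can be coupled with $G(N,s')$ so that this graph contains the active graph at all times of $[s,s']$, and every component frozen during $(s,s']$. In particular $V(s)-V(s')$ is at most the number of vertices in forbidden components of $G(N,s')$.
\end{lemma}

\begin{proof}
Having no forbidden component is a decreasing event. By Harris' inequality, the active graph at time $s$ is stochastically dominated by $G(N,s)$. Couple the two graphs accordingly and use the same edges after time $s$.
\end{proof}

\subsection{Preliminaries on the classical graph}

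The \emph{weight} of a family of connected graphs on $k$ vertices is $w(k,s)$ times the probability that $G(k,s)$ belongs to it. Multiplying it by $R(N,k,s)$ gives the expected number of such components in $G(N,s)$. The weight of a family of graphs of surplus $j$, that is, with $k-1+j$ edges, is proportional to $s^{j-1}$. Let $\tau_k$, $\hat\tau_k$ and $\chi_k$ be the weights of the trees, of the forbidden trees, and of the connected graphs containing a cycle. Cayley's formula and the classical values of the tree series give
\begin{equation}\label{tau}
\tau_k=\frac{k^{k-2}e^{-k}}{s\,k!}\underset{k\to\infty}\sim\frac{k^{-5/2}}{s\sqrt{2\pi}},\qquad
\sum_kk\tau_k=\frac1s,\qquad\sum_k\tau_k=\frac1{2s}.
\end{equation}
For $j\ge1$, the number $c(k,j)$ of connected simple graphs on $k$ labelled vertices with surplus $j$ is at most $C^jj^{-j/2}k^{k-2+3j/2}$ \cite[Chapter 5]{Bo}. Since
\[
\tau_k+\chi_k=\frac{e^{sk/2}}{(es)^kk!}\sum_{j\ge0}c(k,j)(e^s-1)^{k-1+j},
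\]
we get
\begin{equation}\label{chi}
\chi_k\le C_M\,sk^{3/2}\tau_k\le C_M/k\qquad\text{for }y_k\le M .
\end{equation}
By \eqref{stirling}, $R(\lfloor1/s\rfloor,k,s)\ge c$ for $y_k\le1$. Moreover $\sum_{y_k>1}\tau_k\le C$. So (H1) at time $s$ implies
\begin{equation}\label{H1}
\sum_k\hat\tau_k\le C .
\end{equation}
We only use (H1) in this form, which remains true at all later times.

\begin{lemma}\label{classical}
Assume \eqref{H1} and let $\lambda=\lambda(N,s)$. For a component $\cC$ of $G(N,s)$ put $y_\cC=s^{2/3}|\cC|$. Let $F=\sum_{\cC\text{ forbidden}}y_\cC$ and $S=\sum_\cC y_\cC^2$.
\begin{itemize}
\item[(i)] Mark each vertex independently with probability $s^{2/3}$, and let $U$ be the union of the components containing a mark. If $y_k\ge\max(6,4\lambda)$, then $\PP(|U|\ge k)\le e^{-y_k^3/200}$.
\item[(ii)] We have $\EE[F^4]+\EE[S^2]\le C(1+\lambda_+)^4$.
\item[(iii)] There is $L_0>0$ such that $\EE[e^F]\le e^{1/8}$ whenever $\lambda\le-L_0$.
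\end{itemize}
\end{lemma}

\begin{proof}
(i) Explore $U$ from the marks, revealing the neighbours of one discovered vertex at each step. At each step, every undiscovered vertex is discovered independently with probability $1-e^{-s}$. Hence $\PP(|U|\ge k)\le\PP(\xi\ge k)$, where $\xi$ is binomial with parameters $N$ and $1-(1-s^{2/3})e^{-sk}$. We may assume $k\le N$. Then $sk\le Ns\le1+sk/4$, so that $sk\le Ns\le4/3$. Using $1-e^{-x}\le x/(1+x/2)$, we find
\[
k-\EE\xi\ge k\,\frac{sk/4}{1+sk/2}-Ns^{2/3}\ge s^{-1/3}\Big(\frac{3y_k^2}{20}-\frac43\Big)\ge\frac{s^{-1/3}y_k^2}{10}.
\]
We conclude with Chernoff's bound $\PP(\xi\ge k)\le\exp(-(k-\EE\xi)^2/(2k))$.

(ii) Let $B=\sum_{y_\cC>1}y_\cC$. Each component in this sum is marked with probability at least $1/2$. So, given the graph, $s^{2/3}|U|\ge B/4$ with probability at least $1/3$. By (i), $\EE[B^4]\le C(1+\lambda_+)^4$.

For the other components we use factorial moments. If $x\ge0$ is an isomorphism-invariant function and $x_k=w(k,s)\EE[x(G(k,s));G(k,s)\text{ connected}]$, then
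\begin{equation}\label{fact}
\EE\prod_\cC(1+x(\cC))=\sum_{r\ge0}\frac1{r!}\sum_{k_1,\dots,k_r}x_{k_1}\cdots x_{k_r}\,R(N,k_1+\dots+k_r,s).
\end{equation}
By \eqref{R} this is at most $\exp(\sum_kx_ke^{ks/2})$. Take $x(\cC)=\exp(y_\cC\one_{\cC\text{ forbidden}}+y_\cC^2)-1$ if $y_\cC\le1$, and $x(\cC)=0$ otherwise. Then
\[
\sum_kx_ke^{ks/2}\le C\sum_{y_k\le1}\big(y_k(\hat\tau_k+\chi_k)+y_k^2\tau_k\big)\le C .
\]
The contributions of these components to $F$ and $S$ thus have bounded exponential moments. The remaining contributions are at most $B$ and $B^2$.

(iii) Now $Ns\le1$. Since $g$ increases on $[0,1]$, the function $k\mapsto R(N,k,s)$ is submultiplicative. So \eqref{fact} gives
\[
\log\EE[e^F]\le\EE\sum_{\cC\text{ forbidden}}(e^{y_\cC}-1).
\]
We have $g(Ns)^k\le e^{-\lambda^2y_k/2}$. The components with $y_\cC\le1$ therefore contribute at most
$C\sum_{y_k\le1}y_k(\hat\tau_k+\chi_k)e^{-\lambda^2y_k/2}\le C/\lambda^2$.
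The size of the component of a given vertex is dominated by the total progeny of a Poisson$(Ns)$ branching process, which equals $k$ with probability at most $Ck^{-3/2}e^{-\lambda^2y_k/2}$. Hence the other components contribute at most $CNs^{2/3}\sum_{y_k>1}k^{-3/2}e^{(1-\lambda^2/2)y_k}$. This is at most $Ce^{-\lambda^2/2}$ when $\lambda^2\ge2$.
\end{proof}

\subsection{Preliminaries on $q$}

Let $p_1$ be the density of the centred $3/2$-stable law with L\'evy measure $(2\pi)^{-1/2}y^{-5/2}dy$ on $(0,\infty)$. We recall from \cite{CC,Vi} that
\begin{equation}\label{p1}
p_1(x)=-\frac{e^{x^3/12}}2\Big(x\operatorname{Ai}\big(\tfrac{x^2}4\big)+2\operatorname{Ai}'\big(\tfrac{x^2}4\big)\Big),\qquad
p_1(x)\underset{x\to-\infty}\sim\sqrt{\frac{|x|}{2\pi}}\,e^{x^3/6}.
\end{equation}
The next proof extends to general rules the local limit method used by Britikov \cite{Br} to count forests. The probability $\bar q$ may tend to $0$, which is why we work with ratios.

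\begin{lemma}\label{reg}
Let $t=t_n\to0$, and let $\cA_n$ satisfy (H1) at time $t_n$. There are a subsequence and a continuous, positive, non-increasing function $Q$ such that, along this subsequence,
\[
q(N_n,s_n)/\bar q(t)\to Q(\lambda)\qquad\text{whenever } s_n=t+O(t^{4/3})\text{ and }\lambda(N_n,s_n)\to\lambda .
\]
Moreover $Q(0)=1$, and $Q(\lambda)=O(|\lambda|^{1/2})$ as $\lambda\to-\infty$.
\end{lemma}

\begin{proof}
Fix an integer $M\ge1$. We first treat the truncated rule, which also forbids the graphs with more than $Mt^{-2/3}$ vertices or with surplus larger than $M$. Let $q^M$ be the corresponding probability, and $\alpha^M_k$ the weight of its allowed graphs of size $k$. By the exponential formula,
\begin{equation}\label{expo}
w(N,s)q^M(N,s)=[z^N]\exp\Big(\sum_k\alpha_k^Mz^k\Big)=e^{\sum_k\alpha_k^M}\,\PP(\Sigma=N),
\end{equation}
where $\Sigma=\sum_kkP_k$ and the $P_k$ are independent Poisson variables with means $\alpha^M_k$.

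Let $\nu_s^-$ give to $y_k$ the weight of the trees of size $k$ forbidden by the truncated rule. Let $\nu_s^+$ give to $y_k$ the weight of its allowed graphs of size $k$ containing a cycle. By \eqref{tau}, the characteristic function of $s^{2/3}(\Sigma-1/s)$ is
\[
\exp\Big(\sum_k\tau_k(e^{i\xi y_k}-1-i\xi y_k)\Big)\cdot\exp\Big(\int(e^{i\xi y}-1)(\nu_s^+-\nu_s^-)(dy)\Big).
\]
The first factor converges to the characteristic function of $p_1$. Its modulus is at most $e^{-c|\xi|^{3/2}}$ for $|\xi|\le\pi s^{-2/3}$, as one sees by keeping the terms with $|\xi|y_k\le\pi$. By \eqref{H1}, $\nu_s^-$ has bounded mass, so the second factor is bounded.

The measures $\nu_t^-$ are tight on $[0,\infty)$ by \eqref{tau}. Together with \eqref{chi}, this gives a subsequence along which $\nu_t^-\to\nu^-$ and $y\,\nu_t^+(dy)\to y\,\nu^+(dy)$ weakly, with $y\,\nu^+(dy)\le C_M\one_{[0,M]}dy$. Replacing $t$ by $s_n$ multiplies all weights and positions by $1+O(t^{1/3})$, because the surplus is bounded. This does not affect the limits. It changes the total masses $|\nu^\pm_t|=O(\log(1/t))$ by $o(1)$. Fourier inversion and dominated convergence now give
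\[
s_n^{-2/3}\,\PP(\Sigma=N_n)\to d_M(\lambda),
\]
where $d_M$ is the continuous density of an infinitely divisible law.

The L\'evy measure of this law does not integrate $y$ near $0$. So the law has support $\RR$ \cite[Theorem 24.10]{Sa}. The same holds for its convolution square root, which also has a continuous density. That density is positive on a dense open set, and therefore $d_M>0$ everywhere.

Next, convolving $d_M$ with the compound Poisson law of intensity $\nu^-$ gives the convolution of $p_1$ with a law on $[0,\infty)$. The compound Poisson law has an atom of mass at least $c$ at $0$. Hence $d_M(\lambda)\le C\sup_{x\le\lambda}p_1(x)$.

From \eqref{stirling}, \eqref{tau} and \eqref{expo} we obtain
\[
q^M(N_n,s_n)=(1+o(1))\sqrt{2\pi}\,t^{1/6}e^{|\nu_t^+|-|\nu_t^-|}\,e^{-\lambda^3/6}d_M(\lambda).
\]
In view of \eqref{p1}, this proves the lemma for the truncated rule, with $Q_M(\lambda)=e^{-\lambda^3/6}d_M(\lambda)/d_M(0)$.

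Take a diagonal subsequence in $M$. By Harris' inequality, $q^M/q$ lies between $1$ and the probability that all components of $G(N,s)$ have at most $Mt^{-2/3}$ vertices and surplus at most $M$. In the critical window, the largest rescaled size and the largest surplus are tight \cite{Al97,JKLP}. By monotonicity in $N$, the lower limit of this probability therefore tends to $1$ as $M\to\infty$, uniformly for $\lambda\le K$, for every $K$. Thus $\log Q_M$ is uniformly Cauchy on each half-line $(-\infty,K]$, and $Q=\lim Q_M$ has all the stated properties.
\end{proof}

Arguing by contradiction along sequences gives a uniform version. For each $K$, uniformly over the rules satisfying (H1) at time $s$, as $s\to0$,
\begin{equation}\label{unif}
q(N,s')\ge c_K\,\bar q(s)\quad\text{and}\quad\frac{\bar q(s')}{\bar q(s)}\to1,
\qquad\text{for }|s'-s|\le2s^{4/3},\ \lambda(N,s')\le K .
\end{equation}
The following lemma is our only use of (H2).

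\begin{lemma}\label{decay}
There is $a=a(\delta)>0$ such that, if the rule is $\delta$-critical at time $s$ and $N\ge1/s$, then $q(N,s)\le Ce^{-2a\lambda(N,s)}\bar q(s)$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor1/s\rfloor$, and form the set $U$ of Lemma~\ref{classical}(i) in the subgraph of $G(N,s)$ induced on $\{1,\dots,\ell\}$. By (H2), $U$ contains a forbidden component of this subgraph with probability at least $2\eta:=\delta(1-e^{-\delta})$. Choose $K=K(\delta)$ such that $\PP(|U|\ge k)\le\eta$ for $k=\lceil Ks^{-2/3}\rceil$.

Explore $U$ by testing one mark, or one pair or loop with a discovered endpoint, at a time. Stop when $k$ vertices are discovered or nothing is left to test. With probability at least $\eta$ we find a forbidden connected subgraph, and then $G(N,s)$ has a forbidden component. In all cases at least $N-k$ of the $N$ vertices are undiscovered, and the edges among them are untested. Hence $q(N,s)\le(1-\eta)q(N-k,s)$ for all $N\ge\ell$. Iterate this $\lfloor(N-\ell)/k\rfloor$ times.
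\end{proof}

\subsection{Preliminaries on $\kappa$}

Splitting according to the number $m\ge k-1$ of edges of the forbidden component, we can write
\begin{equation}\label{series}
f_k(s)=e^{-sk^2/2}\sum_{m\ge k-1}b_{k,m}s^{m-1}\qquad\text{with }b_{k,m}\ge0 .
\end{equation}
In particular $s^2\beta_k(s)$ is a power series with non-negative coefficients.

\begin{lemma}\label{kappa}
\begin{itemize}
\item[(i)] For every rule and $0<\eta<b/4$, we have $\kappa_s([b-\eta,b+\eta])\le C_b(\eta+s^{2/3})^{1/2}$.
\item[(ii)] Under (H1) at time $s$, we have $s^{4/3}\sum_k\rho(\lfloor1/s\rfloor,k,s)e^{-y_k/2}\le C$.
\item[(iii)] In the setting of Lemma~\ref{reg}, the measures $\kappa_t$ are vaguely relatively compact, and their limit points have no atom in $[0,\infty)$. For every $M$, uniformly in $|s-t|\le Mt^{4/3}$,
\begin{equation}\label{slow}
t^{4/3}\sum_{k\le Mt^{-2/3}}|\beta_k(s)-\beta_k(t)|\to0 .
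\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\alpha_k$ be the weight of the allowed graphs of size $k$, and $m_k=k\alpha_k$. The sum of $f_k$ and of the derivative of $\PP(G(k,s)\text{ is connected and allowed})$ is the rate at which two allowed components covering the $k$ vertices merge. Multiplying by $w(k,s)$ gives
\[
\beta_k=\frac12\sum_{i=1}^{k-1}m_im_{k-i}-\frac{m_k}s+\frac{k^2}2\alpha_k-\alpha_k' .
\]
Here $-\alpha_k'\le\alpha_k/s$. By \eqref{tau} and \eqref{chi}, $m_i\le i\tau_i+C_b$ for $y_i\le2b$, and $m_i\le C_b$ for $b/4\le y_i\le2b$. Let $I=\{k:|y_k-b|\le\eta\}$. Since $\sum_ii\tau_i=1/s$, for $k\in I$ we get
\[
\beta_k\le\sum_{i\ge1}i\tau_i\big(m_{k-i}\one_{i\le k/2}-m_k\big)+C_bs^{-2/3}.
\]
At most $\min(i,|I|)$ points of $I-i$ lie outside $I$. Therefore
\[
\sum_{k\in I}\beta_k\le\frac{C_b}s\sum_{i\ge1}i^{-3/2}\min(i,|I|)+C_b|I|s^{-2/3}\le\frac{C_b|I|^{1/2}}s,
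\]
and $|I|\le2\eta s^{-2/3}+1$.

(ii) Let $\ell=\lfloor1/s\rfloor$. By \eqref{total} and \eqref{unif}, the integral of $\sum_k\rho(\ell,k,r)$ over $r\in[s,s+s^{4/3}]$ is at most $C$. For $r=s(1+\varepsilon)$ in this interval, \eqref{series} gives
\[
\rho(\ell,k,r)\ge(1+\varepsilon)^{k-2}e^{-\varepsilon k}\rho(\ell,k,s)\ge\tfrac14e^{-y_k/2}\rho(\ell,k,s).
\]

(iii) By (ii) and \eqref{stirling} we have $\kappa_t([0,M])\le C_M$, which gives relative compactness.

By \eqref{stirling} and \eqref{total} with $N=\lfloor1/(2t)\rfloor$, we have $\sum_{k\le Mt^{-2/3}}\beta_k(2t)\le C_Mt^{-2}$. So for $s\le3t/2$, the terms of degree larger than $t^{-1/6}$ in the series $s^2\beta_k(s)$, $k\le Mt^{-2/3}$, add up to at most $C_M(3/4)^{t^{-1/6}}$. The other terms change by a factor $1+O(t^{1/6})$ between $t$ and $s$. This proves \eqref{slow}.

Let $\kappa$ be a limit point. By (i) it has no atom in $(0,\infty)$. Pass to a subsequence as in Lemma~\ref{reg}, and integrate \eqref{total} over $[t-mt^{4/3},t]$ with $N=\lfloor1/t\rfloor$. By \eqref{stirling} and \eqref{slow} we get $m\,\kappa(\{0\})\le\log Q(-m)=O(\log m)$. Letting $m\to\infty$ gives $\kappa(\{0\})=0$.
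\end{proof}

\section{The active graph is in the critical window}\label{S3}

The goal of this section is the following bound, which is uniform in time.

\begin{proposition}\label{tight}
There is $s_*=s_*(\delta)>0$ with the following property. If $1/n\le t\le s_*$ and the rule is $\delta$-critical at all times of $[1/n,t]$, then
\[
\EE[e^{a\Lambda(t)}]\le C\qquad\text{and}\qquad\PP(\Lambda(t)\le-x)\le Cx^{-3}\quad\text{for all }x>0 .
\]
\end{proposition}

For the upper tail we use a Lyapunov function, as in \cite{Vi}. The jump rates involve ratios of values of $q$, which we cannot estimate far from criticality. We avoid them by taking a Lyapunov function of the form $\varphi/q$, which amounts to testing \eqref{forward} against $\varphi$. The lower tail then follows by comparison with the classical graph.

We measure time by $\theta(s)=-3s^{-1/3}$, so that $d\theta=s^{-4/3}ds$. For fixed $N$,
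\begin{equation}\label{drift}
\frac{d}{d\theta}\lambda(N,s)=1+\frac23s^{1/3}\lambda(N,s)\ge\frac13 .
\end{equation}
In particular, during one unit of $\theta$ the position $\lambda$ rises to at most $2\lambda_++2$.

\subsection{$\Lambda$ is not too large}

\begin{lemma}\label{high}
There is $L\ge1$ such that, if (H1) holds at time $s$ and $s$ is small enough, then for all $N$
\[
s^{4/3}\sum_{k:\ \lambda(N-k,s)\ge L}\rho(N,k,s)\,e^{ay_k}\le\frac a2 .
\]
\end{lemma}

\begin{proof}
There is $\eta>0$ such that $\kappa_s([0,\eta])\le a/64$ for all small $s$ and all rules satisfying (H1) at time $s$. Otherwise some limit point in Lemma~\ref{kappa}(iii) would have an atom at $0$.

$\bullet$ \textbf{Case $y_k\le\log(1/s)$.} Since $g$ decreases on $[1,\infty)$, $R(N,k,s)$ is largest when $N-k$ is as small as permitted. By \eqref{stirling}, for fixed $L$ and small $s$,
\[
R(N,k,s)\le2e^{(L^3-(L+y_k)^3)/6}\le4e^{-L^2y_k/2}R(\lfloor1/s\rfloor,k,s).
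\]
If $L^2>2a+1$, Lemma~\ref{kappa}(ii) shows that these terms contribute at most
\[
8\kappa_s([0,\eta])+Ce^{-(L^2-2a-1)\eta/2}.
\]
We fix $L$ so that this is at most $a/4$.

$\bullet$ \textbf{Case $y_k>\log(1/s)$.} We compare $N$ with $N'=\lceil1/s\rceil+k$. Passing from $N'$ to $N$ increases every argument of $g$ in \eqref{R} by at least $Ls^{1/3}/2$, and all these arguments exceed $1$. At least $k/2$ of them are at least $1+ks/2$. From that point on, $(\log g)'\le-\min(ks,1)/3$. Using \eqref{total},
\[
\rho(N,k,s)\le\rho(N',k,s)\,e^{-Ly_k\min(y_k,s^{-1/3})/12}\le(2/s+k)^2e^{-Ly_k\log(1/s)/12}.
\]
The total contribution of these terms tends to $0$ with $s$.
\end{proof}

\begin{proof}[Proof of the first bound of Proposition~\ref{tight}]
Let $\psi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,L]$ and to $1$ on $[L+1,\infty)$. With $\lambda=\lambda(N,s)$, put
\[
\varphi(N,s)=\psi(\lambda)e^{-a\lambda},\qquad v(s)=\sum_NW(N,s)\varphi(N,s).
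\]
We have $\varphi(N-k,s)\le\varphi(N,s)e^{ay_k}\one_{\lambda(N-k,s)\ge L}$. So \eqref{drift} and Lemma~\ref{high} give
\[
s^{4/3}\Big(\partial_s\varphi(N,s)+\sum_k\rho(N,k,s)\varphi(N-k,s)\Big)\le-\frac a2\varphi(N,s)+C\one_{L\le\lambda\le L+1}.
\]
Multiply by $W(N,s)$ and sum over $N$. By \eqref{forward} and \eqref{unif},
\[
\frac{dv}{d\theta}\le-\frac a2v+\frac C{\bar q(s)} .
\]
Moreover $v(1/n)=0$, since $\Lambda(1/n)\le0$. If $s_*$ is small, iterating the second part of \eqref{unif} gives $\bar q(t)/\bar q(s)\le Ce^{a(\theta(t)-\theta(s))/4}$ for $1/n\le s\le t$. Hence
\[
\bar q(t)v(t)\le C\int_{1/n}^te^{-a(\theta(t)-\theta(s))/4}\,d\theta(s)\le C .
\]
On the other hand, Lemma~\ref{decay} gives $\bar q(t)v(t)\ge c\,\EE[e^{a\Lambda(t)};\Lambda(t)\ge L+1]$.
\end{proof}

\subsection{$\Lambda$ is not too small}

\begin{proof}[Proof of the second bound of Proposition~\ref{tight}]
Let $r_0<\dots<r_m=t$ satisfy $\theta(r_i)=\theta(r_0)+i$ and $0\le\theta(r_0)-\theta(1/n)<1$. Put $r_{-1}=0$, $H_{-1}=0$ and, for $i\ge0$,
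\[
H_i=\Lambda(r_i),\qquad D_i=r_i^{2/3}\big(V(r_{i-1})-V(r_i)\big).
\]
Then $H_0\ge-D_0$, and \eqref{drift} gives $H_i\ge H_{i-1}+1/3-D_i$ for $i\ge1$. Lemma~\ref{dom}, Lemma~\ref{classical}(ii) and the first bound show that $\EE[D_i^4]\le C$.

Let $L_1=L_0+1$ and $D_i'=D_i\one_{H_{i-1}\le-L_1}$. If $H_{i-1}\le-L_1$, then $\lambda(V(r_{i-1}),r_i)\le-L_0$. By Lemma~\ref{dom} and Lemma~\ref{classical}(iii), the conditional expectation of $e^{D_i'}$ given $V$ up to time $r_{i-1}$ is at most $e^{1/8}$.

Suppose that $H_m\le-L_1-x$ with $x\ge1$, and let $i\in\{0,\dots,m\}$ be the last index with $H_{i-1}>-L_1$. Then
\[
D_i+(D_{i+1}'+\dots+D_m')\ge x+(m-i)/3 .
\]
One of the two terms is at least half of the right-hand side. Markov's inequality and a sum over $d=m-i$ give
\[
\PP(H_m\le-L_1-x)\le\sum_{d\ge0}\Big(\frac C{(x+d)^4}+e^{-x/2-d/6+d/8}\Big)\le Cx^{-3}.\qedhere
\]
\end{proof}

\section{The stationary limit}\label{S4}

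Assume \eqref{A} and write $t=t_n$. Until Section~\ref{S42} we work along a subsequence for which the conclusion of Lemma~\ref{reg} holds and $\kappa_t\to\kappa$. We pass to the limit in \eqref{path}, read the invariant law on the limiting formula, and then show that the limit forgets its starting point.

\subsection{The limit process}

For $x\in\RR$ and $T>0$, consider the paths $z(u)=x+u-\sum_{u_i\le u}y_i$, where $j\ge0$, $0<u_1<\dots<u_j<T$, and $y_1,\dots,y_j>0$ now denote jump sizes. We give them the measure
\begin{equation}\label{limit}
\begin{split}
&\frac{Q(z(T))}{Q(x)}\prod_{i=1}^je^{(z(u_i)^3-z(u_i-)^3)/6}\,\kappa(dy_i)\,du_i\\
&\qquad=\frac{h(z(T))}{h(x)}\exp\Big(-\frac12\int_0^Tz(u)^2du\Big)\prod_{i=1}^j\kappa(dy_i)\,du_i .
\end{split}
\end{equation}
The equality holds because $z'=1$ between jumps. The second expression has the form of the Gibbs weight of a one-dimensional Coulomb gas, with $z$ as the electric field (see \cite{AM}). The frozen components play the role of the charges.

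\begin{lemma}\label{conv}
Formula \eqref{limit} defines a probability measure $P_x$. Fix $u_0\in\RR$ and condition on $Z_n(u_0)=x_n$, where $x_n\to x$. Then $(Z_n(u_0+u))_{0\le u\le T}$ converges in distribution to $P_x$, jointly with the number, times and sizes of its jumps.
\end{lemma}

\begin{proof}
In \eqref{path}, write $s_i=t+(u_0+u_i)t^{4/3}$ and $y_i=k_it^{2/3}$. On the set $\sum y_i\le M$ we have $Z_n(u_0+u)=z(u)+o(1)$ uniformly. On this set the factors $R$ and the ratio of values of $q$ converge uniformly, by \eqref{stirling} and Lemma~\ref{reg}. With \eqref{slow}, this shows that for each $j$ the measure \eqref{path} converges vaguely to \eqref{limit}. It also shows that its mass on $\{\sum y_i\le M\}$ is at most $K^{j+1}/j!$, for some $K$ independent of $n$ and $j$.

The total size of the jumps is tight by Lemma~\ref{dom} and Lemma~\ref{classical}(ii). So no mass is lost, and the convergence is weak. The limiting jump times are distinct, which gives Skorokhod convergence.
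\end{proof}

By their product form, the measures $P_x$ are consistent in $T$. They define a piecewise deterministic strong Markov process $Z$ with finitely many jumps on bounded intervals. Under $P_x$ there is no jump before time $u$ with probability $Q(x+u)/Q(x)$, and the jump kernel is that of Theorem~\ref{T2}. Lemma~\ref{decay} gives $Q(\lambda)\le Ce^{-2a\lambda}$ for $\lambda\ge0$, so $\kappa\neq0$. Together with Lemma~\ref{reg}, it also shows that $Q(\lambda)Q(-\lambda)$ is integrable.

\begin{lemma}\label{sym}
The law $\pi$ is invariant. Under $P_\pi$, the process $(Z(u))_{0\le u\le T}$ has the same law as the right-continuous version of $(-Z(T-u))_{0\le u\le T}$.
\end{lemma}

\begin{proof}
Since $Q(x)Q(-x)=h(x)h(-x)$, the measure $P_\pi$ is proportional to
\[
h(-z(0))\,h(z(T))\exp\Big(-\frac12\int_0^Tz(u)^2du\Big)\,dx\prod_i\kappa(dy_i)\,du_i .
\]
The map $z\mapsto-z(T-\cdot)$ keeps the slope and the jump sizes. It reflects the jump times and replaces $x$ by $-x-T+\sum y_i$, so it preserves $dx\prod_i\kappa(dy_i)du_i$. It also preserves the integral and exchanges the two factors $h$. This proves the second assertion. In particular $Z(T)$ has the law of $-Z(0)$, which is $\pi$ because $\pi$ is symmetric.
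\end{proof}

\begin{lemma}\label{erg}
The process $Z$ is ergodic under $P_\pi$. For every bounded continuous $f$, we have $E_x[f(Z(u))]\to\pi(f)$ as $u\to\infty$, uniformly for $x$ in compact sets.
\end{lemma}

\begin{proof}
Since $\kappa\ne0$, the process can get below any level, and it can then drift upwards without jumping. So from any point it hits any other point with positive probability. From $x\in[-K,K]$ it drifts to $K$ with probability at least $c_K:=Q(K)/Q(-K)$. Hence the probability of hitting $0$ within a suitable time is bounded below on $[-K,K]$.

By Poincar\'e's recurrence theorem, $P_\pi$-almost surely some interval $[-K,K]$ is visited at infinitely many integer times. By the conditional Borel--Cantelli lemma, $0$ is then visited at arbitrarily large times. By the strong Markov property, this also holds under $P_0$, and then under every $P_x$. Starting from $-K$ and drifting to $x$ shows that the hitting time $T_0$ of $0$ satisfies
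\begin{equation}\label{hit}
\sup_{|x|\le K}P_x(T_0>u)\le c_K^{-1}P_{-K}\big(Z\ne0\text{ on }(2K,u]\big)\xrightarrow[u\to\infty]{}0 .
\end{equation}

The visits to $0$ cut the path into independent identically distributed cycles. Under $P_\pi$ the expected number of visits grows at least linearly, so the mean cycle length is finite by the elementary renewal theorem. The length of a cycle is the sum of its jumps. Its law has no atom, by \eqref{limit} and because $\kappa$ has none.

A right-continuous regenerative process whose cycle length is non-lattice and has finite mean converges in distribution \cite[Theorem VI.1.2]{As}. Thus $E_0[f(Z(u))]$ has a limit. By \eqref{hit}, $E_x[f(Z(u))]$ has the same limit, uniformly on compact sets. The limit is $\pi(f)$ since $\pi$ is invariant. In particular $\pi$ is the only invariant law, which gives ergodicity.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}\label{S42}

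Tightness is Proposition~\ref{tight}. The compactness assertions are Lemma~\ref{reg} and Lemma~\ref{kappa}(iii).

Work along a subsequence as above, and fix $u_0\in\RR$ and $A>0$. By \eqref{A} we have $(t-1/n)t^{-4/3}\to\infty$. So if $A>u_0$, the time $t+(u_0-A)t^{4/3}$ lies in $[1/n,t]$ for large $n$. Proposition~\ref{tight} then gives $\PP(|Z_n(u_0-A)|>K)\le CK^{-3}$. By the Markov property and Lemma~\ref{conv}, for bounded continuous $f$,
\[
\limsup_n\big|\EE f(Z_n(u_0))-\pi(f)\big|\le\sup_{|x|\le K}\big|E_xf(Z(A))-\pi(f)\big|+C\|f\|_\infty K^{-3}.
\]
Let $A\to\infty$, using Lemma~\ref{erg}, and then $K\to\infty$. We find that $Z_n(u_0)$ converges to $\pi$. By Lemma~\ref{conv} again, $Z_n$ converges on every bounded interval to the stationary process, jointly with its number of jumps. The symmetry is Lemma~\ref{sym}.

Every subsequence has a further subsequence of the above kind. The limit process depends only on $(Q,\kappa)$, and $\pi$ depends only on $Q$. Both theorems follow.\qed

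\section{Applications}\label{S5}

We first check the hypotheses for the rules listed in the introduction.

For a threshold $\omega_n\sim cn^{2/3}$ and $s\in[1/n,t/n]$, (H1) follows from \eqref{R} and \eqref{tau}. Condition (H2) follows from \cite{Al97}, because $\cM_1(0)$ has unbounded support.

The other rules allow all trees, so (H1) is trivial. They satisfy (H2) for all small $s$. Indeed, with probability bounded below, $G(\lfloor1/s\rfloor,s-s^{4/3})$ has a component with at least $s^{-2/3}$ vertices. Take the larger class of a proper two-colouring of one of its spanning trees. For fixed $r\ge1$, this class receives $r$ internal edges before time $s$ with probability bounded below. This creates an odd cycle and a surplus of at least $r$. For planarity we use \cite{LPW}: the critical graph is non-planar with probability bounded below, and its components of surplus at least $2$ have size of order $s^{-2/3}$.

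\subsection{The multiplicative coalescent with a threshold}

We use two known results. In the critical window, the rescaled component sizes of the classical process converge to $\cM$ in $D(\RR,\ell^2_\downarrow)$ \cite{BM}. The multiplicative coalescent has the Feller property on $\ell^2_\downarrow$ \cite[Proposition 5]{Al97}.

\begin{proof}[Proof of Corollary~\ref{C1}]
We first show that $\cM_1$ almost surely jumps over the level $b$. Consider the largest rescaled component size of the classical process, on a bounded interval of the window. It starts in $[b-\eta,b+\eta]$ with probability $O(\eta)+o(1)$, by \eqref{tau} and \eqref{chi}. If it enters this interval later, then for the rule with threshold $b-\eta$ the first frozen component has rescaled size in this interval. By \eqref{path} and Lemma~\ref{kappa}(i), this has probability $O(\eta^{1/2})+o(1)$. Letting $\eta\to0$, almost surely neither $\cM_1$ nor its left limits take the value $b$.

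It follows that $q(\lfloor t_n^{-1}+\lambda t_n^{-2/3}\rfloor,t_n)\to\PP(\cM_1(\lambda)<b)$. This limit is positive for very negative $\lambda$, hence for all $\lambda$ by Lemma~\ref{reg}. So $Q(\lambda)\propto\PP(\cM_1(\lambda)<b)$. By Section~\ref{S42} and Proposition~\ref{markov}, for each $u_0$ the pair $(Z_n(u_0),X_n(u_0))$ converges, and the limit of $X_n(u_0)$ has the announced law.

Continue the active graph after $u_0$ without freezing, and let $Y_n$ be its rescaled component sizes. Given $Z_n(u_0)$, this is a classical process conditioned on an event whose probability is bounded below, as long as $Z_n(u_0)$ is bounded. So $Y_n$ is tight in the Skorokhod space. By the Feller property, it converges to a multiplicative coalescent $Y$ started from the limit of $X_n(u_0)$. By the first paragraph, the largest block of $Y$ starts below $b$ and jumps over $b$. Hence the first freezing time, the path up to that time, the frozen mass and the state after its removal converge jointly.

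By Proposition~\ref{markov}, the active graph at this freezing time is again a conditioned classical graph, at a position which converges in distribution. The argument can thus be repeated, the Feller property identifying the law of each new piece given the previous ones. The number of freezings in a bounded interval is tight by Lemma~\ref{conv}. So $X_n$ converges on $[u_0,\infty)$ to the process described in the statement. Since $u_0$ is arbitrary and the limit law at $u_0$ does not depend on it, the limit is a stationary process indexed by $\RR$.
\end{proof}

\subsection{The case $p=0$}

Now the allowed graphs are the trees. The proof of Lemma~\ref{reg} applies without truncation, with $\nu^\pm_s=0$, and gives $h=p_1/p_1(0)$. Moreover $\beta_k=k^2\tau_k/2$, so that $\kappa(dy)=dy/(2\sqrt{2\pi y})$. Thus $-Z$ is the process studied in \cite[Section 4]{Vi}.

\begin{proof}[Proof of Corollary~\ref{C2}]
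$\bullet$ \textbf{Number of unicycles.} Let $p_2=p_1*p_1=2^{-2/3}p_1(2^{-2/3}\,\cdot)$. The mean number of jumps of the stationary process per unit time is
\[
r=\iint\frac{p_1(\lambda-y)}{p_1(\lambda)}\,\kappa(dy)\,\pi(d\lambda)
=\int\frac{p_2(-y)}{p_2(0)}\,\kappa(dy)
=2^{1/3}\int\frac{p_1(-y)}{p_1(0)}\,\kappa(dy).
\]
The last integral is the jump rate at $0$, which equals $-Q'(0)=-p_1'(0)/p_1(0)$. By \eqref{p1} this is $\operatorname{Ai}(0)/(2|\operatorname{Ai}'(0)|)=3^{-1/3}\Gamma(1/3)/(2\Gamma(2/3))$. So the announced constant is $3r$.

Freezings occur at rate $\frac12\sum|\cC|^2$, the sum being over active components. Let $J$ be their number in a subinterval of $[1/n,s_*]$ of $\theta$-length at most $1$. By Lemma~\ref{dom}, Lemma~\ref{classical}(ii) and Proposition~\ref{tight}, the compensator of $J$ has a bounded second moment. Hence $\EE[J^2]\le C$.

Before time $1/n$, the mean freezing rate is at most $\min(n/(1-ns),Cn^{4/3})$, by the branching process bound and Lemma~\ref{classical}(ii). This period contributes $O(\log n)$ unicycles on average. After time $n^{-1/4}$ there are at most $V(n^{-1/4})=O_\PP(n^{1/4})$ freezings.

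The interval $[1/n,n^{-1/4}]$ has $\theta$-length $(3+o(1))n^{1/3}$. Cut it into blocks of $\theta$-length $T$, and let $J_i$ be the number of freezings in block $i$. Let $J^*_T$ be the number of jumps of the stationary process in $[0,T]$. The starting times of any sequence of blocks with $i\ge\log n$ satisfy \eqref{A}. Section~\ref{S42} and the second moment bound therefore give
\[
\EE|J_i/T-r|\to E_\pi|J^*_T/T-r|,
\]
uniformly over these blocks. The first $\log n$ blocks and the last incomplete one are negligible. The right-hand side tends to $0$ as $T\to\infty$ by the ergodic theorem. Thus $U_n/n^{1/3}\to3r$ in probability.

$\bullet$ \textbf{Gelation time.} We first strengthen Theorem~\ref{T1} to a convergence in total variation. Write $\pi(\cdot)$ and $\kappa(\cdot)$ for the densities. Let $t=t_n\to0$ with $nt\ge2$, and set
\[
\pi_n(\lambda)=t^{-2/3}\,\PP\big(V_n(t)=\lfloor1/t+\lambda t^{-2/3}\rfloor\big).
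\]
Integrate \eqref{forward} over the times $s=t-ut^{4/3}$. We know that $Z_n(-u)$ converges to $\pi$, and that $t^{2/3}\beta_k(s)\to\kappa(y)$ when $kt^{2/3}\to y>0$. Fatou's lemma gives
\[
\liminf_n\pi_n(\lambda)\ge\int_0^\infty du\int_{\lambda-u}^\infty dx\ \pi(x)\,\kappa(x-\lambda+u)\,e^{((\lambda-u)^3-x^3)/6}\,\frac{Q(\lambda)}{Q(x)} .
\]
The right-hand side is the density of $Z(0)$, decomposed according to the last jump of the stationary process before time $0$. Such a jump exists almost surely because $Q(+\infty)=0$. So $\liminf\pi_n\ge\pi$ almost everywhere. As these are probability densities, $\pi_n\to\pi$ in $L^1$. Since the sequence was arbitrary,
\[
\varepsilon(t):=\sup_{n,n'\ge2/t}d_{\rm TV}\big(V_n(t),V_{n'}(t)\big)\xrightarrow[t\to0]{}0 .
\]

Let $T_n$ be the time at which $V_n$ hits $0$. It has a density on $(0,\infty)$. For small $t$ and $n\ge2/t$, Proposition~\ref{tight} gives $\PP(T_n\le t)=\PP(\Lambda_n(t)=-t^{-1/3})\le Ct$. The transitions \eqref{path} do not depend on $n$. Hence
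\[
d_{\rm TV}(T_n,T_{n'})\le\varepsilon(t)+Ct\qquad\text{for } n,n'\ge2/t .
\]
So $T_n$ converges in total variation to a variable $T_\infty$ with a density on $(0,\infty)$. Edges are examined at the times of a Poisson process of rate $n^2/2$. By the functional law of large numbers, $A_n/n^2-T_n/2\to0$ in probability, and $A_n/n^2$ converges in distribution to $T_\infty/2$.
\end{proof}

\end{document}
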